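\documentclass[12pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath}
\begin{document}
\def\d{{\rm d}}
\def\e{{\rm e}}
\def\tr{{\rm tr}}
\def\cc{{\rm c.c.}}
\def\vecn{{\pmb{n}}}
\def\vecE{{\pmb{E}}}
\def\vecF{{\pmb{F}}}
\def\vecH{{\pmb{H}}}
\def\vecs{{\pmb{\sigma}}}

\begin{titlepage}
\vspace*{3cm}
\begin{center}
{\bf\large The $P$-odd Effective Lagrangian of QED with Dyons\\[2mm]
in a Controlled Approximation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{2cm}

\begin{abstract}
The $P$- and $T$-violating part of the photon effective Lagrangian is
derived in the weakly coupled Georgi--Glashow model, where dyons and
electric charges coexist and obey the Dirac condition. No expansion in
the magnetic charge is made. The result is found in closed form, to all
orders in the field, with a relative error which vanishes with the
electric charge $e$. It is proportional to
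$\sin\theta\,\exp(-8\pi^2/e^2)$. With light fermions of mass $m$, the
four-photon term depends on the dyon mass $M$ as $1/(m^3M)$, instead of
the $1/M^4$ of the dyon-loop formula. A sharp inequality for
multi-instantons is proved. It shows that the sector of topological
charge $k$ has the critical magnetic field $m_W^2/[(k+1)e]$. The results
are applied to vacuum birefringence and photon splitting.
\end{abstract}
\end{titlepage}

Virtual dyons should make the photon-photon interaction violate $P$ and
$T$, but it has proved hard to say by how much. The term in question was
found by Kovalevich, Osland, Shnir and Tolkachev \cite{KOST} from one
loop of point-like dyons, for which they postulated a Dirac equation.
Every further loop brings a factor $Q^2+g^2$, where $Q$ and $g$ are the
electric and magnetic charges of the dyon, and the Dirac condition makes
this factor large (see, e.g., \cite{Gamberg}). The later bounds on the
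dyon mass \cite{KOST2}, the helicity amplitudes obtained by duality
\cite{Colwell} and the recent calculation in a $U(1)\times U(1)$ model
\cite{Azevedo} are also based on the loop expansion.

Another route is open when the dyons are solitons of a weakly coupled
gauge theory. Their loops make the vacuum energy depend on the angle
$\theta$ \cite{Fan}, and a closed dyon world line can be deformed into a
small instanton \cite{Loops}. We shall use the standard instanton
calculus to obtain the $P$-odd Lagrangian itself, including its
normalization. To our knowledge the Lagrangians (\ref{main}) and
(\ref{main-f}), the inequality (\ref{ineq}) for general topological
charge and the critical fields (\ref{Hk}) are new.

Let us first recall the one-loop result. We use Heaviside units and the
complex vector $\vecF=\vecH+i\vecE$. The prescription of \cite{KOST} is
to replace $e\vecF$ by $q\vecF$, with $q=Q+ig$, in the Euler--Heisenberg
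Lagrangian \cite{EH}. For a dyon of spin $1/2$ and mass $M$ the quartic
term is
\begin{equation}                                   \label{oneloop}
\Delta L=\frac{11\,|q^2\vecF^2|^2-3\,(q^2\vecF^2)^2}{5760\pi^2M^4}+\cc
\end{equation}
Throughout, we denote by $c$ the coefficient of the $P$- and $T$-odd
structure $(\vecH\vecE)(\vecH^2-\vecE^2)=\frac14{\rm Im}\,(\vecF^2)^2$.
Then (\ref{oneloop}) gives
\begin{equation}                                   \label{c-old}
c=\frac{{\rm Im}\,q^4}{240\pi^2M^4}=\frac{Qg(Q^2-g^2)}{60\pi^2M^4}.
\end{equation}
For a spinless dyon this has to be multiplied by $-1/2$.

Consider now a theory in which the dyons need not be postulated, the
$SU(2)$ gauge theory with a real Higgs triplet,
\begin{equation}                                   \label{model}
L=\frac12(\vecE^a\vecE^a-\vecH^a\vecH^a)+\frac12(D_\mu\phi^a)^2
-\frac{\lambda}{4}(\phi^a\phi^a-v^2)^2
+\frac{\theta e^2}{8\pi^2}\,\vecE^a\vecH^a .
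\end{equation}
We take $e\ll1$ at fixed $\lambda/e^2>0$. In the vacuum
$\phi^a=v\delta^{a3}$ the field $A^3_\mu$ is the photon, and the $W$
bosons have charge $e$ and mass $m_W=ev$. The spectrum contains a tower
of spinless dyons \cite{dyons} with charges \cite{Witten}
\begin{equation}
g=\frac{4\pi}{e},\qquad Q_n=e\Bigl(n-\frac{\theta}{2\pi}\Bigr),
\qquad n=0,\pm1,\dots
\end{equation}
From now on
\begin{equation}
M=gv,\qquad S=\frac{8\pi^2}{e^2}.
\end{equation}
Thus $M$ is the Bogomolny value of the monopole mass, which differs from
the true mass by a factor of order one.

It is instructive to sum (\ref{c-old}) over the tower, as was done for
the vacuum energy in \cite{Fan}. With the Bogomolny masses
$M_n=v|q_n|$ and $\tau=(\theta+iS)/2\pi$ we have
\begin{equation}
\frac{v^4q_n^4}{M_n^4}=\frac{q_n^2}{\bar q_n^2}
=1+\frac{2iS}{\pi(n-\tau)}-\frac{S^2}{\pi^2(n-\tau)^2}.
\end{equation}
The symmetric sums of $(n-\tau)^{-1}$ and $(n-\tau)^{-2}$ are
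$-\pi\cot\pi\tau$ and $\pi^2/\sin^2\pi\tau$. Expanding them in
$\e^{2\pi i\tau}$ and including the factor $-1/2$, we find
\begin{equation}                                   \label{tower}
c_{\rm tower}=-\frac{g^4S}{120\pi^2M^4}
\sum_{k=1}^\infty(kS-1)\,\e^{-kS}\sin k\theta .
\end{equation}
The contributions of the individual dyons cancel up to an exponentially
small remainder. This is still an uncontrolled estimate, and it will be
used only for comparison.

Let us now calculate the true Lagrangian. Perturbation theory in $e$
does not depend on $\theta$ and conserves $P$ and $T$. The $P$-odd terms
therefore come only from Euclidean fields of topological charge
$k\neq0$, whose weight is of order $\e^{-|k|S+ik\theta}$. For $k=1$
these are the constrained instantons \cite{tHooft,Affleck}. At distances
small compared with $1/m_W$ their fields are
\begin{equation}                                   \label{inst}
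A^b_\mu=\frac2e\,R^{ba}\bar\eta^a_{\mu\nu}
\frac{\rho^2y_\nu}{y^2(y^2+\rho^2)},\qquad
\phi^b=v\,\delta^{b3}\frac{y^2}{y^2+\rho^2}.
\end{equation}
Here $y$ is measured from the centre, $\rho$ is the size, $R$ is a
rotation matrix, $\bar\eta^a_{ij}=\varepsilon_{aij}$,
$\bar\eta^a_{i4}=-\delta_{ai}$, and the covariant derivative of a
doublet is $\partial_\mu-ieA^a_\mu\tau_a/2$. Since $D^2\phi=0$, the
kinetic part of the Higgs action is a surface term, equal to
\begin{equation}
t=2\pi^2\rho^2v^2=\frac S4\,\rho^2m_W^2 .
\end{equation}
The one-loop density of instantons per unit four-volume is known
\cite{tHooft}. With one real scalar triplet it is $\e^{-t}\d N$, where
\begin{equation}                                   \label{measure}
\d N=C\,S^4\e^{-S}(m_W\rho)^7\,\frac{\d\rho}{\rho^5}\,\d R,\qquad
C=\frac{\e^{-3\alpha(1)/2}}{4\pi^2},\qquad \alpha(1)=0.443307 .
\end{equation}
The invariant measure $\d R$ is normalized to unity, and the coupling in
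$S$ is the Pauli--Villars coupling at the scale $m_W$. In terms of $t$,
\begin{equation}                                   \label{kappa}
\d N=\kappa\,\frac{t^{1/2}\d t}{\Gamma(3/2)}\,\d R,\qquad
\kappa=2\sqrt\pi\,C\,m_W^4S^{5/2}\e^{-S}
\approx0.0462\,m_W^4S^{5/2}\e^{-S}.
\end{equation}

A small instanton couples to soft gauge fields as a dipole
\cite{CDG,SVZ}. Indeed, let $n_a=R^{3a}$. The photon field in
(\ref{inst}) at $|y|\gg\rho$ is the field produced, through the
propagator $1/(4\pi^2y^2)$, by the source
$j_\mu=-(4\pi^2\rho^2/e)\,n_a\bar\eta^a_{\mu\nu}\partial_\nu\delta^4(y)$.
To leading order a Green function with any number of photons is the
product of the classical fields. All these Green functions are therefore
reproduced by the vertex
\begin{equation}                                   \label{dipole}
\exp\int\d^4y\,j_\mu A_\mu
=\exp\Bigl(-\frac{4\pi^2\rho^2}{e}\,\vecn\vecF\Bigr)
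=\exp\Bigl(-\frac{2t}{ev^2}\,\vecn\vecF\Bigr).
\end{equation}
Here $F_a=\frac12\bar\eta^a_{\mu\nu}F_{\mu\nu}=H_a-F_{a4}$. In Minkowski
space $E_a=iF_{a4}$, so this is the vector $\vecH+i\vecE$ introduced
above. The anti-instanton couples to $\vecH-i\vecE$.

The dilute gas of these vertices exponentiates, and its contribution to
the Lagrangian is the integral of (\ref{dipole}) with the weight
$\e^{i\theta}\e^{-t}\d N$. The unit vector $\vecn$ is uniformly
distributed over the sphere. With $x=2e\sqrt{\vecF^2}/m_W^2$ we need
\begin{equation}
\Phi(x)=\frac12\int_{-1}^1\d\xi\int_0^\infty
\frac{t^{1/2}\d t}{\Gamma(3/2)}\,\e^{-t(1+\xi x)}
=\frac12\int_{-1}^1\frac{\d\xi}{(1+\xi x)^{3/2}} .
\end{equation}
Thus the $\theta$-dependent part of the effective Lagrangian is
\begin{equation}                                   \label{main}
\Delta L_\theta=\frac{\kappa\,\e^{i\theta}}{x}
\left[\frac1{\sqrt{1-x}}-\frac1{\sqrt{1+x}}\right]+\cc,
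\qquad x^2=\frac{4e^2(\vecH+i\vecE)^2}{m_W^4}.
\end{equation}

Let us count what has been left out. The classical action of the
constrained instanton is $1/e^2$ times a function of $\lambda/e^2$ and
of the two quantities $\rho^2m_W^2$ and $\rho^2eF_{\mu\nu}$. We have
kept the terms of first order in the latter. At fixed $x$ with $|x|<1$
the integral comes from $t\sim1$, where both quantities are of order
$e^2$. The second-order terms then change the action by ${\cal O}(e^2)$,
up to logarithms from distances between $\rho$ and $1/m_W$
\cite{Affleck}. The determinant depends on the same quantities, without
the factor $1/e^2$, and each further loop costs $e^2$. Configurations
with more instantons cost at least one more factor $\e^{-S}$. So the
relative error of (\ref{main}) is of order $e^2$, up to logarithms. It
{\it decreases} when the magnetic charge grows.

In weak fields
$\Phi=1+\frac58x^2+\frac{63}{128}x^4+\frac{429}{1024}x^6+\dots$.
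The first term is the vacuum energy, and the second renormalizes $e$ and
$\theta$. The third gives
\begin{equation}                                   \label{c-new}
c=-\frac{63\,e^4\kappa}{m_W^8}\,\sin\theta
\approx-2.91\,\frac{g^4}{M^4}\,S^{5/2}\e^{-S}\sin\theta ,
\end{equation}
which replaces (\ref{c-old}) in the theory (\ref{model}). The structure
predicted in \cite{KOST} is indeed present. The tower sum (\ref{tower})
has the right sign, exponent and dependence on $\theta$, but not the
right prefactor.

Unlike the Euler--Heisenberg series, the expansion of (\ref{main})
converges. In a magnetic field it ends at a branch point at
$eH=m_W^2/2$. This is one half of the field at which the $W$ bosons
become unstable \cite{NO} and monopoles are produced classically
\cite{Ho}. At the branch point the dipole energy balances the Higgs
action, and a suitably oriented instanton no longer tends to shrink.

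We now find the corresponding field for every $k\ge1$. A self-dual field
of charge $k$ is specified \cite{ADHM} by complex matrices $B_1,B_2$ of
size $k\times k$, $I$ of size $k\times2$ and $J$ of size $2\times k$,
subject to
\begin{equation}                                   \label{adhm}
[B_1,B_2]+IJ=0,\qquad
[B_1,B_1^\dagger]+[B_2,B_2^\dagger]+II^\dagger-J^\dagger J=0 .
\end{equation}
We use two known facts (see \cite{DHKM}). First, the minimum of
$\frac12\int(D\phi)^2$ in this field, with $\phi^a\to v\delta^{a3}$ at
infinity, is $S_\phi=\pi^2v^2\min_\chi U(\chi)$. Here $\chi$ runs over
Hermitian $k\times k$ matrices, and
\begin{equation}                                   \label{U}
U(\chi)=\|\chi I-I\tau_3\|^2+\|J\chi-\tau_3J\|^2
+\|[\chi,B_1]\|^2+\|[\chi,B_2]\|^2,
\end{equation}
with $\|X\|^2=\tr X^\dagger X$. Second, the distant photon field is
again that of a dipole, in which $\rho^2n_3$ is replaced
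by\footnote{The sign of $\mu$ is a matter of convention and plays no
role below. For $k=1$ one has $II^\dagger=J^\dagger J=\rho^2$ and
$IJ=0$. Then $U=2\rho^2(1+\chi^2)$, $S_\phi=t$ and $\max|\mu|=\rho^2$,
which checks both normalizations.}
\begin{equation}                                   \label{mu}
\mu=\frac12\,\tr\,\tau_3(I^\dagger I-JJ^\dagger).
\end{equation}
For fields $\vecE$ and $\vecH$ along the third axis the action is
therefore, to the same order as before,
\begin{equation}                                   \label{Sk}
S_k=kS+S_\phi+\frac{4\pi^2}{e}\,\mu\,(H+iE).
\end{equation}
We shall prove that {\it every solution of (\ref{adhm}) satisfies
\begin{equation}                                   \label{ineq}
S_\phi\ge\frac{4\pi^2v^2}{k+1}\,|\mu| ,
\end{equation}
and that for each $k$ equality is attained by a smooth instanton with
$\mu\neq0$.}

Take any $\chi$. Equations (\ref{adhm})--(\ref{mu}) are invariant under
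a unitary change of basis in the $k$-dimensional space, so we may assume
that $\chi={\rm diag}(\chi_1,\dots,\chi_k)$. Label the two isospin
components by $\sigma=\pm$. Introduce a directed graph with the $k+2$
vertices $1,\dots,k,+,-$, placed at the heights $h_j=\chi_j$ and
$h_\pm=\pm1$, and give its edges the weights
\begin{equation}
w_{j\to i}=|(B_1)_{ij}|^2+|(B_2)_{ij}|^2,\qquad
w_{\sigma\to i}=|I_{i\sigma}|^2,\qquad
w_{i\to\sigma}=|J_{\sigma i}|^2 .
\end{equation}
Then (\ref{U}) takes the form
\begin{equation}
U=\sum_{a\to b}w_{a\to b}\,(h_a-h_b)^2 .
\end{equation}
The $i$-th diagonal element of the second equation (\ref{adhm}) says
that the total weight entering the vertex $i$ equals the total weight
leaving it. The weights thus form a conserved flow. The net outflows
from $+$ and $-$ are the diagonal elements of
$I^\dagger I-JJ^\dagger$. By conservation they are opposite, so by
(\ref{mu}) they equal $\mu$ and $-\mu$.

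The numbers $\chi_j$ divide the segment $[-1,1]$ into at most $k+1$
intervals, whose lengths $l_r$ add up to $2$. Choose a level inside one
of the intervals, and add the net outflows of all the vertices above it.
The result is $\mu$, and only the edges which cross the level contribute
to it. Hence these edges have a total weight of at least $|\mu|$. Each
of them spans the whole interval. Also, for any edge $(h_a-h_b)^2$ is
not less than the sum of $l_r^2$ over the intervals which it spans.
Consequently\footnote{This is the cut argument used by Nash-Williams
\cite{Nash} to bound the resistance of an electric network.}
\begin{equation}
U\ge|\mu|\sum_rl_r^2\ge\frac{4|\mu|}{k+1},
\end{equation}
where the last step is the Cauchy inequality. This proves (\ref{ineq}).

To attain equality, let the only non-zero matrix elements be
\begin{equation}                                   \label{chain}
I_{1+}=(B_1)_{21}=(B_1)_{32}=\dots=(B_1)_{k,k-1}=J_{-k}=\rho>0 .
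\end{equation}
Then $IJ=0$, and $[B_1,B_1^\dagger]$ cancels $II^\dagger-J^\dagger J$,
so (\ref{adhm}) holds. A singular field would require a common
eigenvector of $B_1$ and $B_2$ annihilated by $J$. But the only
eigenvector of $B_1$ is the last basis vector, on which $J$ does not
vanish, so the instanton is smooth. It has $\mu=\rho^2$, and the choice
$\chi_j=1-2j/(k+1)$ gives $U=4\rho^2/(k+1)$. Interchanging $+$ and $-$
reverses the sign of $\mu$. This completes the proof.

The same quantities occur for the dyonic instantons of five-dimensional
gauge theory, where $S_\phi$ measures the electric charge and $\mu$ an
angular momentum \cite{dyonic}. In that setting bounds of this type,
saturated by circular rings, were obtained for $k=2$ \cite{rings}, and a
bound for general $k$ was anticipated in \cite{Choi}.

From (\ref{Sk}) and (\ref{ineq}) we obtain the sharp estimate
\begin{equation}                                   \label{Hk}
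{\rm Re}\,S_k\ge kS+\Bigl(1-\frac{|H|}{H_k}\Bigr)S_\phi,
\qquad H_k=\frac{m_W^2}{(k+1)\,e}.
\end{equation}
For $|H|<H_k$ the weight of every configuration is bounded by its weight
in zero field with a reduced value of $v$, so that large instantons
remain suppressed. For $|H|>H_k$ the weight grows like
$\exp({\rm const}\cdot\rho^2)$ on an open cone around the solutions
(\ref{chain}) with the appropriate sign of $\mu$. The one-loop measure
scales only as a power of the size, so the size integral then diverges
at this order. Thus $H_k$ is the critical field of the sector of charge
$k$, and $H_1$ is the branch point of (\ref{main}).

Any magnetic field, however weak, exceeds $H_k$ for large $k$. It is
natural to connect this with the creation of real dyon pairs, whose rate
has the exponent $\pi M_n^2/(gH)-(Q_n^2+g^2)/4$ \cite{AM}. For
$M_n=v|q_n|$ this equals $(Q_n^2+g^2)(K-1)/4$, where $K=m_W^2/(eH)$.
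Poisson summation over $n$ gives for the harmonic $\e^{ik\theta}$ the
exponent
\begin{equation}
\frac S2\left[K-1+\frac{k^2}{K-1}\right]
=kS+\frac S2\,\frac{(K-1-k)^2}{K-1}.
\end{equation}
It comes down to the instanton action $kS$ exactly at $H=H_k$. The shift
from $k$ to $k+1$ is produced here by the Coulomb self-interaction of
the dyon, which is absent at one loop. This comparison extrapolates the
formula of \cite{AM} to small loops and is only formal. The derivation
of (\ref{Hk}) does not depend on it.

So far the lightest charged particle has been the $W$ boson. To reach
the situation considered in \cite{KOST}, we add to (\ref{model}) a Dirac
doublet $\Psi$ of mass $m>0$, without Yukawa coupling. Below $m_W$ the
theory is then QED with two fermions of charges $\pm e_0$, where
$e_0=e/2$, and $e_0g=2\pi$ is the minimal Dirac value. In
(\ref{measure}) the factor $(m_W\rho)^7$ is replaced by
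$\e^{2\alpha(1/2)}m\rho\,(m_W\rho)^{19/3}$, with
$\alpha(1/2)=0.145873$ \cite{tHooft}. Hence
$\d N=\kappa'\,t^{2/3}\d t\,\d R/\Gamma(5/3)$, where
\begin{equation}
\kappa'=2^{7/3}\,\Gamma(5/3)\,\e^{2\alpha(1/2)}C\,m\,m_W^3S^{7/3}\e^{-S}
\approx0.0793\,m\,m_W^3S^{7/3}\e^{-S}.
\end{equation}
We assume that $m^2\ll e\,m_W^2$, but that $m$ is large compared with
the exponentially small mass $\kappa'/(mv^2)$ induced by the instantons.

The instanton now also emits fermions \cite{tHooft,SVZ}. With the
Euclidean action $\bar\Psi(\gamma D+m)\Psi$, the propagator in the field
(\ref{inst}) contains the term $\Psi_0(y)\Psi_0^\dagger(y')/m$, where
the normalized zero mode is
\begin{equation}
\Psi_0=\frac{\sqrt2\,\rho}{\pi(y^2+\rho^2)^{3/2}}\,
\frac{\gamma y}{|y|}\,u,\qquad
uu^\dagger=\frac14\,\Pi\,(1-R^{ba}\sigma_a\tau_b).
\end{equation}
Here $\Pi$ projects on the chirality for which
$\gamma_\mu\gamma_\nu=\delta_{\mu\nu}+i\bar\eta^a_{\mu\nu}\sigma_a$. At
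large distances $\Psi_0=2\sqrt2\,\pi\rho\,G(y)u$, where
$G(y)=\gamma y/(2\pi^2y^4)=-G(-y)$ is the free propagator. The vertex
(\ref{dipole}) is therefore multiplied by
\begin{equation}                                   \label{vertex}
1-\frac{8\pi^2\rho^2}{m}\,\bar\Psi uu^\dagger\Psi
\;\longrightarrow\;
1-\frac{t}{mv^2}\,\bar\Psi\Pi\Psi
+\frac{t}{mv^2}\,\bar\Psi\Pi\tau_3(\vecn\vecs)\Psi ,
\end{equation}
where we have averaged over $R$ at fixed $\vecn$. Let us combine the
last term with the linear term of (\ref{dipole}). The averages
$\langle n_an_b\rangle=\delta_{ab}/3$ and $\langle t^2\rangle=40/9$ give
\begin{equation}                                   \label{pauli}
\Delta L=-\frac{80\,\kappa'\e^{i\theta}}{27\,e\,m\,v^4}\,
\bar\Psi\Pi\tau_3(\vecs\vecF)\Psi+{\rm h.c.}
\end{equation}
The mechanism is the same as for the instanton-induced chromomagnetic
moment of a quark \cite{Kochelev}. For $\sin\theta\ne0$,
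Eq.~(\ref{pauli}) includes an electric dipole moment.

It remains to close the fermion line in the external field. On the
chirality $\Pi$ the squared Dirac operator for the component $\psi$ of
charge $e_0$ is $D^2+e_0\vecs\vecF$. For parallel fields and a spin
matrix $\Sigma$, the proper-time propagator \cite{EH} gives
\begin{equation}                                   \label{cond}
\langle\bar\psi\Pi\Sigma\psi\rangle
=-\frac{me_0^2EH}{16\pi^2}\int_0^\infty\d s\,\e^{-m^2s}\,
\frac{\tr\bigl[\Sigma\exp(se_0\vecs\vecF)\bigr]}
{\sin(se_0E)\sinh(se_0H)} .
\end{equation}
For $\Sigma=\vecs\vecF$ the last fraction is
$2(H+iE)[\cot(se_0E)+i\coth(se_0H)]$. It is odd in the charge, so the
two components of the doublet contribute equally to (\ref{pauli}).
Collecting the terms with $\sin\theta$, we obtain the $P$-odd Lagrangian
\begin{equation}                                   \label{main-f}
\Delta L_{\rm odd}=-\frac{10\,e\,\kappa'\sin\theta}{27\pi^2v^4}\,EH
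\int_0^\infty\d s\,\e^{-m^2s}
\left[E\cot(se_0E)+H\coth(se_0H)-\frac{2}{se_0}\right].
\end{equation}
The subtracted term is a total derivative, and the poles are passed as
in the Euler--Heisenberg integral. This formula holds to all orders in
$e_0E/m^2$ and $e_0H/m^2$. The square bracket is
$se_0(H^2-E^2)/3-s^3e_0^3(H^4+E^4)/45+\dots$, so
that\footnote{The ratio of (\ref{c-f}) to the electric dipole moment in
(\ref{pauli}) has the known magnitude $e_0^3/(12\pi^2m^3)$ per fermion
\cite{Ema}.}
\begin{equation}                                   \label{c-f}
c=-\frac{5\,e^2\kappa'\sin\theta}{81\pi^2m^4v^4}
\approx-0.100\,\frac{e_0^4}{m^3M}\,S^{7/3}\e^{-S}\sin\theta .
\end{equation}

The other terms of (\ref{vertex}) are less important. The unit term
gives the analogue of (\ref{c-new}), which is smaller than (\ref{c-f})
by a factor of order $m^4/(e^2m_W^4)$. For $\Sigma=1$ the fraction in
(\ref{cond}) is $2[\cot(se_0E)\coth(se_0H)+i]$. By itself the term
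$\bar\Psi\Pi\Psi$ thus gives only a $P$-even shift of the mass and a
total derivative. Together with the quadratic term of (\ref{dipole}) it
contributes to $c$ an amount of order $\kappa'/(m^2v^6)$, smaller than
(\ref{c-f}) by $m^2/m_W^2$. Finally, the finite size of the zero mode
adds to the vertex terms with $\rho^2D^2$ and $\rho^2eF_{\mu\nu}$. They
are smaller by $e^2$ than the term $\rho^2F_{\mu\nu}/e$ which we have
kept. So at fixed coupling the leading $P$-odd interaction falls off
only as the first power of the dyon mass.

As an application, consider soft photons in a uniform magnetic field
with $e_0H\ll m^2$. Put $\zeta=e_0^2\vecF^2/m^4$. Adding (\ref{main-f})
to the Euler--Heisenberg Lagrangian of the two fermions, we have
$\Delta L=2m^4f/\pi^2$, where through sixth order in the fields
\begin{equation}                                   \label{f}
f=\frac{11\zeta\bar\zeta-3(1-2i\delta)\zeta^2}{5760}
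+\frac{5\zeta^3-37\zeta^2\bar\zeta}{40320}
-i\delta\,\frac{\zeta^3+5\zeta^2\bar\zeta}{9600}+\cc,
\end{equation}
\begin{equation}                                   \label{delta}
\delta=\frac{1600}{27}\,\frac{\kappa'\sin\theta}{e^2v^4}
\approx59.1\,\frac mM\,S^{7/3}\e^{-S}\sin\theta .
\end{equation}
Let the photons move along the third axis, and let the transverse part
$H_\perp$ of the external field point along the first. A wave of
amplitude $a$ whose magnetic vector makes the angle $\varphi$ with the
first axis adds $a\,\e^{i\varphi}(1,-i,0)$ to $\vecF$. This is a null
vector. For any number of collinear waves $\zeta$ is therefore linear in
the amplitudes, and each wave adds to it
$2e_0^2H_\perp a\,\e^{i\varphi}/m^4$.

The forward scattering amplitude is then proportional to
$f_{\zeta\bar\zeta}+{\rm Re}\,(f_{\zeta\zeta}\e^{2i\varphi})$, where
subscripts denote derivatives. Its extrema give the eigenmodes of
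propagation. Since $f_{\zeta\zeta}=-(1-2i\delta)/960$, to first order in
$\delta$ they lie at
\begin{equation}
\varphi_\|=\delta,\qquad \varphi_\perp=\frac\pi2+\delta .
\end{equation}
Thus (\ref{delta}) is the angle by which the axes of vacuum
birefringence are turned. Such a rotation is a known signature of a
$CP$-odd four-photon term \cite{Millo}.

Following Adler \cite{Adler}, we obtain the amplitude of photon
splitting from the third variation of the Lagrangian. Up to a factor
which does not depend on the polarizations it is
\begin{equation}
{\cal M}={\rm Re}\bigl[f_{\zeta\zeta\zeta}\,z_1z_2z_3
+f_{\zeta\zeta\bar\zeta}\,
(\bar z_1z_2z_3+z_1\bar z_2z_3+z_1z_2\bar z_3)\bigr],
\qquad z_j=\e^{i\varphi_j}.
\end{equation}
From (\ref{f}),
\begin{equation}
f_{\zeta\zeta\zeta}=\frac{30}{40320}-\frac{6i\delta}{9600},\qquad
f_{\zeta\zeta\bar\zeta}=-\frac{74}{40320}-\frac{10i\delta}{9600}.
\end{equation}
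For the rotated eigenmodes we find, to first order in $\delta$,
\begin{align}
{\cal M}_{\|\to\perp\perp}
&={\rm Re}\bigl[f_{\zeta\zeta\bar\zeta}\e^{i\delta}
-f_{\zeta\zeta\zeta}\e^{3i\delta}\bigr]=-\frac{13}{5040},\nonumber\\
{\cal M}_{\|\to\|\perp}
&=-{\rm Im}\bigl[f_{\zeta\zeta\bar\zeta}\e^{i\delta}
+f_{\zeta\zeta\zeta}\e^{3i\delta}\bigr]=\frac{2\delta}{1575}.
\end{align}
In ordinary QED the second process is forbidden for collinear photons by
$CP$ invariance \cite{Adler}. Here it occurs with the relative amplitude
\begin{equation}
\frac{{\cal M}_{\|\to\|\perp}}{{\cal M}_{\|\to\perp\perp}}
=-\frac{32}{65}\,\delta .
\end{equation}

Both effects are linear in the ratio $m/M$, whereas the $P$-odd effects
of Eq.~(\ref{c-old}) are of relative order $(m/M)^4$. They also contain
the factor $\e^{-S}$, which for the physical value of the electric
charge puts them far beyond observation. Bounds on the dyon mass drawn
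from (\ref{c-old}) therefore do not apply to the dyons considered here.
For elementary point-like dyons, which have no weakly coupled core, our
method is not available and a controlled calculation is still lacking.

\begin{thebibliography}{99}

\bibitem{KOST} V. G. Kovalevich, P. Osland, Ya. M. Shnir and
E. A. Tolkachev, {\it The Effective Lagrangian of QED with a Magnetic
Charge}, arXiv preprint (January 1996).

\bibitem{Gamberg} L. Gamberg, G. R. Kalbfleisch and K. A. Milton,
Found. Phys. {\bf 30} (2000) 543.

\bibitem{KOST2} V. G. Kovalevich, P. Osland, Ya. M. Shnir and
E. A. Tolkachev, Phys. Rev. {\bf D55} (1997) 5807, hep-ph/9702402.

\bibitem{Colwell} K. Colwell and J. Terning, JHEP {\bf 03} (2016) 068.

\bibitem{Azevedo} D. O. R. Azevedo, T. S. Dias and E. D. Pereira,
arXiv:2607.10906.

\bibitem{Fan} J. Fan, K. Fraser, M. Reece and J. Stout,
Phys. Rev. Lett. {\bf 127} (2021) 131602.

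\bibitem{Loops} I. Garcia Garcia, M. Kongsore and K. Van Tilburg,
arXiv:2506.14867; M. Kongsore and D. Sehayek, arXiv:2612.27336.
See also M. Nguyen and M. \"Unsal, arXiv:2509.09625.

\bibitem{EH} W. Heisenberg and H. Euler, Z. Phys. {\bf 98} (1936) 714;
J. Schwinger, Phys. Rev. {\bf 82} (1951) 664.

\bibitem{dyons} G. 't Hooft, Nucl. Phys. {\bf B79} (1974) 276;
A. M. Polyakov, JETP Lett. {\bf 20} (1974) 194;
B. Julia and A. Zee, Phys. Rev. {\bf D11} (1975) 2227.

\bibitem{Witten} E. Witten, Phys. Lett. {\bf B86} (1979) 283.

\bibitem{tHooft} G. 't Hooft, Phys. Rev. {\bf D14} (1976) 3432,
erratum {\bf D18} (1978) 2199;
C. Bernard, Phys. Rev. {\bf D19} (1979) 3013.

\bibitem{Affleck} I. Affleck, Nucl. Phys. {\bf B191} (1981) 429.
For the related multi-boson amplitudes of the electroweak theory see
A. Ringwald, Nucl. Phys. {\bf B330} (1990) 1;
O. Espinosa, Nucl. Phys. {\bf B343} (1990) 310.

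\bibitem{CDG} C. G. Callan, R. Dashen and D. J. Gross,
Phys. Rev. {\bf D17} (1978) 2717; {\bf D19} (1979) 1826.

\bibitem{SVZ} M. A. Shifman, A. I. Vainshtein and V. I. Zakharov,
Nucl. Phys. {\bf B163} (1980) 46; {\bf B165} (1980) 45.

\bibitem{NO} N. K. Nielsen and P. Olesen,
Nucl. Phys. {\bf B144} (1978) 376;
J. Ambj{\o}rn and P. Olesen, Phys. Lett. {\bf B214} (1988) 565.

\bibitem{Ho} D. L.-J. Ho and A. Rajantie, arXiv:1911.06088.

\bibitem{ADHM} M. F. Atiyah, V. G. Drinfeld, N. J. Hitchin and
Yu. I. Manin, Phys. Lett. {\bf A65} (1978) 185.

\bibitem{DHKM} N. Dorey, T. J. Hollowood, V. V. Khoze and M. P. Mattis,
Phys. Rep. {\bf 371} (2002) 231.

\bibitem{Nash} C. St. J. A. Nash-Williams,
Proc. Cambridge Phil. Soc. {\bf 55} (1959) 181.

\bibitem{dyonic} N. D. Lambert and D. Tong, hep-th/9907014;
E. Eyras, P. K. Townsend and M. Zamaklar, hep-th/0012016.

\bibitem{rings} H.-Y. Chen, M. Eto and K. Hashimoto, hep-th/0609142;
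S. Kim and S. Lee, arXiv:0712.0090.

\bibitem{Choi} M.-Y. Choi, K. K. Kim, C. Lee and K.-M. Lee,
arXiv:0712.0735.

\bibitem{AM} I. K. Affleck and N. S. Manton,
Nucl. Phys. {\bf B194} (1982) 38;
I. K. Affleck, O. Alvarez and N. S. Manton,
Nucl. Phys. {\bf B197} (1982) 509.

\bibitem{Kochelev} N. I. Kochelev, Phys. Lett. {\bf B426} (1998) 149.

\bibitem{Ema} Y. Ema, T. Gao and M. Pospelov,
Phys. Rev. Lett. {\bf 128} (2022) 131803.

\bibitem{Millo} R. Millo and P. Faccioli,
Phys. Rev. {\bf D79} (2009) 065020.

\bibitem{Adler} S. L. Adler, Ann. Phys. (N.Y.) {\bf 67} (1971) 599.

\end{thebibliography}

\end{document}
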